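\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\lev}{\operatorname{lev}}

\title{An Optimal-Size Well-Separated Pair Decomposition\\ for Graphs of Quadratic Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $c$-well-separated pair decomposition (WSPD) of a finite metric covers all pairs of points by pairs of sets whose distance is at least $c$ times their diameters. Weighted unit disk graphs were recently shown to have a WSPD of linear size. We prove the same for every weighted graph of quadratic growth, with no assumption of planarity or of a bounded ratio between edge lengths. For $\lambda$-low-density graphs this improves the known bound $O(\lambda^2c^4n\log n)$ to $O(\lambda c^2n\log(2c))$. More precisely, we determine the worst-case size up to a constant factor for all values of $n$, $c$ and $\lambda$. This is new even for unit disk graphs when $c$ is close to $\sqrt n$. For low-density graphs the decomposition is constructed in expected time $O(\lambda n\log n)$ plus the size bound.
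\end{abstract}

\section{Introduction}

Let $(X,d)$ be a metric on $n\ge2$ points and let $c>1$. For $A,B\subseteq X$, write $D(A)$ for the diameter of $A$ and $d(A,B)$ for the least distance from a point of $A$ to a point of $B$. The pair $(A,B)$ is \emph{$c$-well-separated} if it consists of disjoint sets with
\[
d(A,B)\ge c\cdot\max\{D(A),D(B)\}.
\]
It \emph{covers} two points if one lies in $A$ and the other in $B$. A \emph{$c$-WSPD} is a family of $c$-well-separated pairs that covers every two distinct points, and its \emph{size} is the number of pairs.

In this note $d$ is the shortest-path metric of a connected graph $G$ with vertex set $X$ and $m$ edges of positive length. A \emph{geometric graph} has its vertices in the plane and straight edges of Euclidean length. The \emph{unit disk graph} of a point set is the geometric graph that joins all points at distance at most $1$. Gao and Zhang~\cite{GZ} gave a WSPD of size $O(c^4n\log n)$ for unit disk graphs, and Har-Peled, Raichel and Robson~\cite{HRR} reduced this to $O(c^2n\log n)$. Recently Gao~\cite{Gao} obtained size $O(n)$ for constant $c$. De Berg, Gudmundsson and Wong~\cite{BGW} obtained size $O(c^2n\log c)$ in time $O(n\log n+c^2n\log c)$ for large $c$, and showed that this size is needed once $n$ is large in terms of $c$.

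A more general setting is that of \emph{$\lambda$-low-density graphs}, a standard model of road networks. These are the geometric graphs in which every disk of radius $R$ meets at most $\lambda$ edges of length at least $R$. Their edges may cross and may have lengths at arbitrarily many scales. The best bound we know of for them is $O(\lambda^2c^4n\log n)$, due to Gudmundsson and Wong~\cite{GW}.

\paragraph{New Results.}
We show that a single counting condition gives linear size. Let $\ell(x)$ be the length of the longest edge at the vertex $x$. For $\lambda\ge1$, say that $G$ has \emph{$\lambda$-quadratic growth} if
\begin{equation}\label{eq:growth}
\bigl|\{x\in X:\ d(v,x)\le R,\ \ell(x)\ge t\}\bigr|\le\lambda\,(R/t)^2\qquad\text{for all }v\in X,\ 0<t\le R.
\end{equation}
Graphs with unit edge lengths satisfy \eqref{eq:growth} if their balls of radius $R\ge1$ have at most $\lambda R^2$ vertices. Low-density graphs satisfy it too, and so does the larger class of \emph{$\lambda$-lanky} graphs~\cite{LT}. A geometric graph is $\lambda$-lanky if, for every disk of radius $R$ centered at a vertex, at most $\lambda$ edges of length at least $R$ have exactly one endpoint in the disk. Covering the vertices in a disk by disks of radius $t/3$ centered at vertices shows that in such a graph, for $0<t\le R$,
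\begin{equation}\label{eq:edges}
\text{$O(\lambda(R/t)^2)$ edges of length at least $t$ have an endpoint in any given disk of radius $R$.}
\end{equation}
This gives $O(\lambda)$-quadratic growth, since $d$ is at least the Euclidean distance.

Logarithms are to base $2$. Define
\[
F(n,c,\lambda)=\min\{n^2,\lambda c^2n\}\cdot\log\Bigl(2+\min\Bigl\{c,\frac{n}{\lambda c^2}\Bigr\}\Bigr),
\]
so that $F(n,c,\lambda)=O(\lambda c^2n\log(2c))$. Our main theorem is the following. Its implied constants are absolute.

\begin{theorem}\label{thm:size}
Let $n\ge2$, $c>1$ and $\lambda\ge1$.
\begin{enumerate}
\item[(i)] Every connected $n$-vertex graph of $\lambda$-quadratic growth has a $c$-WSPD of size $O(F(n,c,\lambda))$ that covers every two vertices exactly once.
\item[(ii)] There is a connected $O(\lambda)$-low-density graph on $n$ vertices, without crossings, for which every $c$-WSPD has size $\Omega(F(n,c,\lambda))$. For $\lambda=1$ it is a unit disk graph.
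\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:udg}
For all $n\ge2$ and $c>1$, the worst-case size of a smallest $c$-WSPD of a connected unit disk graph on $n$ points is $\Theta(F(n,c,1))$.
\end{corollary}

For $n\ge c^3$ this is the bound of~\cite{BGW}. It is asymptotically smaller when $c=n^{1/2-o(1)}$.

\begin{theorem}\label{thm:time}
For a connected $\lambda$-lanky graph, and so for a connected $\lambda$-low-density graph, a WSPD as in Theorem~\ref{thm:size}(i) can be computed in expected time $O(\lambda n\log n+F(n,c,\lambda))$. For any connected graph of $\lambda$-quadratic growth, given without coordinates, it can be computed in expected time $O(mn^{\delta}+F(n,c,\lambda))$ for every fixed $\delta>0$. In the second case the constants in the size and the time depend on $\delta$.
\end{theorem}

The sets of the WSPD are represented as nodes of a binary tree on $X$. We do not know whether the factor $n^\delta$ can be replaced by a polylogarithmic one, or whether the first time bound can be achieved deterministically.

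Our construction uses the \emph{stubs} of de Berg, Gudmundsson and Wong~\cite{BGW}. These are disjoint shortest paths, chosen from large scales to small ones, such that a stub is near other large stubs at only $O(\log(2c))$ scales. Both their charging argument and Gao's potential function rely on the fact that in a unit disk graph a path of length $r$ has at least $r$ edges. This fails for general edge lengths, and the number of scales is no longer $O(\log n)$. We therefore place the net points on the stubs and charge each pair of net points once, when the later point appears. We spread this charge over pairs of stub vertices in proportion to their edge lengths, and let the vertex with the shorter edges pay. Its edge length then cancels against the bound in \eqref{eq:growth}. The stubs also serve the algorithm: together with Euclidean distances they certify separation in constant time.

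\paragraph{Related Work.}
Callahan and Kosaraju~\cite{CK} introduced the WSPD and proved a linear bound in Euclidean space of fixed dimension. Har-Peled and Mendel~\cite{HM} extended it to doubling metrics, and our way of generating pairs from a net hierarchy is a variant of theirs. Graphs of quadratic growth need not be doubling. Linear size is also known for packed graphs~\cite{DGRSW}. The exponent $2$ in \eqref{eq:growth} cannot be raised to $3$, since unit ball graphs of bounded density in three dimensions may need $\Omega(n^{4/3})$ pairs~\cite{GZ}.

\paragraph{AI Disclosure.} The proofs and the text of this note were produced by an AI system.

\section{$\Omega(F(n,c,\lambda))$ Size Is Necessary}

We prove Theorem~\ref{thm:size}(ii), and may assume that $\lambda$ is an integer. Each graph below has at most $n$ vertices and is extended to exactly $n$ by a path of unit edges along the negative $x$-axis, attached at the origin. This does not affect the arguments.

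Suppose first that $c<64$ or $n<2^{14}\lambda$, and put $s=\min\{\lambda,n-1\}$. Then $F(n,c,\lambda)=O(ns)$. If $s=1$, take a straight path of unit edges. Two adjacent vertices can only be covered by a pair of singletons, so $n-1$ pairs are needed. If $s\ge2$, take $\lfloor n/(s+1)\rfloor$ stars with $s$ unit edges each. Put their centers at $(0,0),(3,0),\dots$, join consecutive centers, and put the leaves above the axis. The density is $O(\lambda)$. A well-separated pair that covers two leaves of one star has sets of diameter less than $2$, so it contains no other leaf. Hence $\Omega(ns)$ pairs are needed.

Now let $c\ge64$ and $M=\sqrt{n/(4\lambda)}\ge64$. Let $L$ be the largest even integer not exceeding $\min\{c,M\}/2$, and let $g=\lfloor M/L\rfloor\ge2$. Draw the horizontal and vertical lines that divide $[0,gL]^2$ into $g^2$ \emph{blocks} of side $L$. Subdivide the horizontal lines into edges of length $1/\lambda$ and the vertical lines into unit edges. In each block add $\lambda L/2-1$ \emph{teeth}. These are vertical paths of $L-2$ unit edges that rise from the bottom side at offsets $2/\lambda,4/\lambda,\dots,L-2/\lambda$ from its left end. (Teeth are also the basis of the lower bound in~\cite{BGW}.)

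The graph has at most $(\lambda M+1)(M+1)\le n$ vertices. No edge is longer than $1$ and a disk of radius $1$ meets $O(\lambda)$ edges, so the density is $O(\lambda)$. For $\lambda=1$ it is the unit disk graph of its vertices.

Call a tooth vertex \emph{deep} if it is at least $L/2$ above the foot of its tooth. Each block has at least $\lambda L^2/16$ deep vertices. Let $J=\min\{\lfloor g/2\rfloor,\lfloor c/13\rfloor\}\ge1$. If the blocks of two deep vertices $u,v$ have indices at $\ell_\infty$-distance $j$, where $1\le j\le J$, give $\{u,v\}$ the weight $1/(4j)^2$. All other pairs have weight zero.

We claim that a $c$-well-separated pair $(A,B)$ covers total weight at most $1$. Let $u\in A$, $v\in B$ and $j$ be as above. Each of $u,v$ is within $2L$ of the lower left corner of its block, so $d(u,v)\le6jL$. Thus $A$ and $B$ have diameter at most $6jL/c<L/2$. It follows that $A$ lies in the tooth of $u$ and $B$ in the tooth of $v$, and that $|A|,|B|\le1+6jL/c\le4j$. Every weighted pair covered by $(A,B)$ has the same value of $j$, which proves the claim.

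For $j\le\lfloor g/2\rfloor$, every block has at least $j$ blocks at distance exactly $j$. So the total weight, and hence the size of any $c$-WSPD, is at least
\[
\frac12\cdot g^2\cdot\frac{\lambda L^2}{16}\sum_{j=1}^J j\cdot\frac{\lambda L^2}{16}\cdot\frac1{16j^2}
=\Omega\bigl(\lambda g^2L^2\cdot\lambda L^2\cdot\log(1+J)\bigr).
\]
Here $\lambda g^2L^2=\Omega(n)$ and $\lambda L^2=\Omega(\min\{n,\lambda c^2\})$. Also $J\ge1$ and $J=\Omega(\min\{c,M/c\})$, where $(M/c)^2=n/(4\lambda c^2)$. The bound is therefore $\Omega(F(n,c,\lambda))$.

\section{Optimal-Size WSPD}

Throughout this section $\rho$ is a metric on $X$ such that $\rho\le d$ and \eqref{eq:growth} holds with $\rho$ in place of $d$. For Theorem~\ref{thm:size}(i) one may take $\rho=d$. In the fast algorithm for lanky graphs, $\rho$ will be the Euclidean distance. Put $r_k=2^k$ for every integer $k$.

\subsection{Algorithm}

\paragraph{Stubs.}
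For each $k$ let $M_k\subseteq X$ have pairwise distances at least $8r_k$ and contain a point within $\beta_0r_k$ of every vertex, where $\beta_0$ is a constant. Maximal separated sets give $\beta_0=8$. Fix a vertex $o$ and a shortest-path tree $T$ rooted at $o$. The set $\{o\}$ is a stub of level $\infty$, and $S_k$ denotes the union of the stubs of level at least $k$.

We go through the levels in decreasing order, starting where $7r_k>D(X)$. At level $k$, select every $z\in M_k$ with $d(z,S_{k+1})>9r_k$ and no $z$ with $d(z,S_{k+1})<7r_k$. In between, either choice is allowed. Each selected $z$ \emph{starts} a stub of level $k$, which consists of $z$ and its ancestors in $T$ within distance $r_k$ of $z$. With $\beta=\beta_0+9$, the selection rule and the triangle inequality give:
\begin{enumerate}
\item[(S1)] Every vertex is within $\beta r_k$ of $S_k$.
\item[(S2)] Two distinct stubs of level at least $k$ are at distance at least $6r_k$.
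\end{enumerate}
Hence $S_k=X$ for small $k$, and the stubs partition $X$. Let $\kappa(x)$ be the level of the stub of $x$. Each stub is a shortest path, and the distance between two of its vertices is the difference of their distances to $o$.

For $x\in S_k$ put $f_k(x)=x$. For other $x$, let $f_k(x)$ be any vertex of $S_k$ with
\[
d(x,f_k(x))\le d(x,S_k)+2r_k.
\]

\paragraph{Nets.}
Order each stub by farthest-first traversal: begin with its start $z$, and repeatedly take a vertex of the stub farthest from those already taken. Put $\lev(z)=\kappa(z)$ and $\lev(o)=\infty$. For any other vertex $v$, put $\lev(v)=\lfloor\log\Delta\rfloor$, where $\Delta$ is the distance from $v$ to the earlier vertices of its stub. Then $\lev(v)\le\kappa(v)$. Let $N_i=\{v:\lev(v)\ge i\}\subseteq S_i$. By the traversal and (S2), points of $N_i$ are pairwise at least $r_i$ apart, and every vertex of $S_i$ is within $r_i$ of a point of $N_i$ on its own stub.

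If $\lev(p)=i<\infty$, the \emph{parent} of $p$ is a point of $N_{i+1}$ on the stub of $f_{i+1}(p)$ that is nearest to $f_{i+1}(p)$. By (S1) it is within $(\beta+3)r_{i+1}$ of $p$.

List the vertices as $p_1=o,p_2,\dots,p_n$ by non-increasing $\lev$. At time $j$, assign each vertex to the first element of $\{p_1,\dots,p_j\}$ on its chain of parents, beginning with the vertex itself. Let $C_j(a)$ be the \emph{cluster} of vertices assigned to $a$. Passing from time $j-1$ to time $j$ splits the cluster of the parent of $p_j$ in two and changes no other cluster. So the clusters form a binary tree. Put $\gamma=4(\beta+3)$. Since $\lev$ strictly increases along a chain of parents, every cluster $C_{j-1}(a)$ lies within distance $\sum_{i'\le i}(\beta+3)r_{i'+1}=\gamma r_i$ of $a$, where $i=\lev(p_j)$.

\paragraph{Close pairs.}
Let $K=2^h$ be the least power of two with $K\ge(2c+3)\gamma$, so $K=\Theta(c)$. Fix $i$ and put $R=Kr_i=r_{i+h}$. Two points $p,q\in N_i$ are \emph{$i$-close} if
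\begin{enumerate}
\item[(C1)] $\rho(p,q)\le R$, and
\item[(C2)] for both orderings $(x,y)$ of $p,q$: if $y\in S_{i+h}$, then $f_{i+h}(x)$ lies on the stub of $y$ and is within $4R$ of $y$.
\end{enumerate}
Any $p,q\in N_i$ with $d(p,q)\le R$ are $i$-close. Indeed, (C1) holds because $\rho\le d$. If $y\in S_{i+h}$, then $d(x,f_{i+h}(x))\le3R$, so $d(f_{i+h}(x),y)\le4R$, and by (S2) these two vertices share a stub.

\paragraph{Generating the pairs.}
We maintain a set of \emph{open} pairs of vertices, initially empty. For $j=2,\dots,n$, let $p=p_j$ and $i=\lev(p)$, let $a$ be the parent of $p$, and do the following.
\begin{itemize}
\item Examine each open pair $\{a,q\}$. If $p$ and $q$ are $i$-close, keep it and also open $\{p,q\}$. Otherwise remove it and output $(C_{j-1}(a),C_{j-1}(q))$.
\item Open $\{a,p\}$.
\end{itemize}
At the end all clusters are singletons, and we output $(\{a\},\{q\})$ for every open pair $\{a,q\}$.

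Let an open pair $\{a,q\}$ stand for $(C_j(a),C_j(q))$ at time $j$. By induction on $j$, two vertices in different clusters are covered exactly once by the open pairs and the output so far, and two vertices in the same cluster are not yet covered. So the final output covers every two vertices exactly once.

Pairs of singletons are well separated. For a pair output at step $j$ we have $d(p,q)>Kr_i$. The set $C_{j-1}(a)$ contains $p$, both sets have diameter at most $2\gamma r_i$, and $C_{j-1}(q)$ lies within $\gamma r_i$ of $q$. Their distance therefore exceeds $(K-3\gamma)r_i\ge c\cdot2\gamma r_i$, as required.

\subsection{Size of WSPD}

Let $W$ be the number of ordered pairs $(p,q)$ such that $q$ precedes $p$ in the list and the two are $\lev(p)$-close. Each pair that is ever opened gives one output pair, so the size is at most $n-1+W$.

\begin{lemma}\label{lem:count}
With $\Lambda=\lambda K^2$, we have $W=O\bigl(\Lambda n\cdot\min\{h,\log(2+n/\Lambda)\}\bigr)$.
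\end{lemma}

Theorem~\ref{thm:size}(i) follows. If $n\ge\lambda c^2$, the bound of the lemma is $O(F(n,c,\lambda))$. If $n<\lambda c^2$, the size is at most $\binom n2\le F(n,c,\lambda)$ because no two vertices are covered twice.

\begin{proof}
Call a vertex $x$ \emph{active at level $i$} if $i\le\kappa(x)<i+h$. A vertex is active at no more than $h$ levels, and a point of $N_i$ is either active at level $i$ or lies in $S_{i+h}$. Consider a pair $(p,q)$ counted by $W$, and put $i=\lev(p)$, $r=r_i$ and $R=Kr$.

\medskip\noindent\emph{Case 1: $p$ or $q$ lies in $S_{i+h}$.}
By (C2), the points of $N_i\cap S_{i+h}$ that are $i$-close to a given point lie on a shortest path of length at most $8R$. So there are at most $8K+1$ of them. If $q\in S_{i+h}$, charge the pair to $p$. Otherwise $p\in S_{i+h}$ and $q$ is active, and we charge the pair to $(q,i)$. This case gives at most $(8K+1)(n+hn)=O(\Lambda n)$ pairs.

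\medskip
From now on both points are active. For an active $v\in N_i$, let $U_i(v)$ be the set of vertices on the stub of $v$ within distance $r/4$ of $v$. For fixed $i$ these sets are disjoint and consist of active vertices. Put $\mu_i(x)=\min\{1,4\ell(x)/r\}$. We claim that
\begin{equation}\label{eq:mass}
\sum_{x\in U_i(v)}\mu_i(x)\ge1.
\end{equation}
Let $z$ start the stub of $v$ and let $k\ge i$ be its level, so that $d(z,o)\ge7r_k$. If $d(z,v)\le r_k-r/4$, walk in $T$ from $v$ towards $o$. Otherwise $d(z,v)>3r/4$, and we walk from $v$ towards $z$. In both cases the walk gets farther than $r/4$ from $v$, and until then all its vertices are in $U_i(v)$. The edges by which it leaves these vertices have total length more than $r/4$. Hence $\sum_{x\in U_i(v)}\ell(x)>r/4$, which gives \eqref{eq:mass}.

\medskip\noindent\emph{Case 2: some $y\in U_i(q)$ has $\ell(y)\ge r/4$.}
By (C1), $\rho(p,y)\le2R$. For fixed $p$ the growth condition allows at most $\lambda(8R/r)^2=64\Lambda$ such vertices $y$, and $y$ determines $q$. This case gives at most $64\Lambda n$ pairs.

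\medskip\noindent\emph{Case 3: every $y\in U_i(q)$ has $\ell(y)<r/4$.}
By \eqref{eq:mass}, the products $\mu_i(x)\mu_i(y)$ over $x\in U_i(p)$ and $y\in U_i(q)$ sum to at least $1$. In each product $x$ and $y$ are active, $\rho(x,y)\le2R$, and $\min\{\ell(x),\ell(y)\}<r/4$. At level $i$ the pair $(x,y)$ determines $(p,q)$. Charge each product to the vertex with the smaller value of $\ell$. The number of pairs in this case at level $i$ is then at most $2\sum_x\phi_i(x)$, where $x$ ranges over the active vertices with $\ell(x)<r/4$, and
\[
\phi_i(x)=\mu_i(x)\sum_{y:\ \rho(x,y)\le2R,\ \ell(y)\ge\ell(x)}\mu_i(y).
\]
For such $x$ we have $\mu_i(x)=4\ell(x)/r$. Write $\mu_i(y)=\frac4r\int_0^{r/4}\mathbf 1[\ell(y)\ge t]\,dt$ and apply the growth condition under the integral:
\[
\phi_i(x)\le\frac{4\ell(x)}r\cdot\frac4r\int_0^{r/4}\frac{\lambda(2R)^2}{\max\{t,\ell(x)\}^2}\,dt
\le\frac{64\lambda R^2\ell(x)}{r^2}\cdot\frac2{\ell(x)}=128\Lambda.
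\]
So $x$ receives at most $128\Lambda h$ over all levels. We also have $\phi_i(x)\le n\mu_i(x)$. Over the levels with $\ell(x)<r_i/4$, the value $\mu_i(x)$ is less than $1$ and halves from each level to the next. Hence $x$ receives at most
\[
\sum_{j\ge0}\min\{128\Lambda,\ n2^{-j}\}=O(\Lambda\log(2+n/\Lambda)).
\]
Summing the smaller of the two bounds over all $x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:udg}]
The lower bound is Theorem~\ref{thm:size}(ii). For the upper bound we use the greedy spanner, which is known to be lanky~\cite{LT}, and we include the short argument that we need. Scan the edges $uv$ of the unit disk graph $G$ by non-decreasing length, and add $uv$ to $H$ if the current distance from $u$ to $v$ in $H$ exceeds $2\|uv\|$. Then $d\le d_H\le2d$, so a $2c$-WSPD of $H$ is a $c$-WSPD of $G$.

Suppose that $H$ receives $ab$ and later $a'b'$, where $\|aa'\|\le\|ab\|/10$ and the vectors $b-a$ and $b'-a'$ form an angle of at most $1/10$. Then $\|bb'\|\le\|a'b'\|-0.8\|ab\|$. Each of $aa'$ and $bb'$ is thus a single point or an edge of $G$ scanned before $a'b'$. When $a'b'$ is scanned, its ends are at distance at most $2\|aa'\|+\|ab\|+2\|bb'\|<2\|a'b'\|$ in $H$, a contradiction. So at most $63$ edges of $H$ of length at least $t$ have an endpoint in any set of Euclidean diameter $t/10$. Hence $H$ satisfies \eqref{eq:edges} with $\lambda=1$, and Theorem~\ref{thm:size}(i) applies.
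\end{proof}

\section{Running Time}

We prove Theorem~\ref{thm:time}. The model is a real RAM with constant-time floor and logarithm. If $c\ge n$ we can afford to list all pairs, so assume $h=O(\log n)$.

A \emph{ranking of quality $\alpha$} is a map $\tau:X\to(0,\infty]$ such that, for every $r>0$, the set $\{v:\tau(v)\ge r\}$ has pairwise distances at least $r$ and contains a point within $\alpha r$ of every vertex. A ranking supplies the sets $M_k=\{v:\tau(v)\ge8r_k\}$, with $\beta_0=8\alpha$. We use two known results. Each concerns a connected weighted graph with $n'$ vertices and $m'$ edges.
\begin{enumerate}
\item[(A)] A ranking of constant quality can be computed in expected time $O(m'\log^3n')$. This is the nested sequence of nets behind the approximate greedy permutation of Eppstein, Har-Peled and Sidiropoulos~\cite[Section~2]{EHS}, who state the stronger bound $O(m'\log^2n')$.
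\item[(B)] Fix an integer $s\ge1$. After $O(m'(n')^{1/s})$ expected preprocessing time, the oracle of Thorup and Zwick~\cite{TZ} returns in constant time an estimate between $d(u,v)$ and $(2s-1)d(u,v)$. Restricting its construction to a vertex set $Y$~\cite{RTZ}, and joining each vertex of $Y$ to its bunch and its pivots, gives a weighted graph on $Y$ whose distances satisfy the same bounds. This graph has $O(|Y|^{1+1/s})$ edges in expectation and is built in expected time $O(|Y|^{1/s}m'\log n')$.
\end{enumerate}

\subsection{From a Ranking to the WSPD}

The algorithm evaluates $f_k(x)$ only for $k\le\kappa(x)+h$, and $f_k(x)=x$ for $k\le\kappa(x)$.

\begin{lemma}\label{lem:stubs}
Given a ranking of constant quality, the stubs, the values of $\lev$, the parents, and all values $f_k(x)$ with $\kappa(x)<k\le\kappa(x)+h$ can be computed in $O(m\log n)$ time.
\end{lemma}

\begin{proof}
We remove the dependence on the range of edge lengths by contraction, as in~\cite{EHS}. Obtain $G_k$ from $G$ by contracting the edges of length at most $r_k/n$, and deleting loops and edges longer than $2\beta r_k$. A \emph{node} of $G_k$ is a set of vertices of diameter at most $r_k$. If $G_k$ has $m_k$ edges, then $\sum_km_k=O(m\log n)$.

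The nodes of all the $G_k$ form a laminar family of fewer than $2n$ sets. Sort the edges and sweep $k$ upwards, relabeling the smaller set at each merge. This builds the family and the edge lists of all $G_k$ with $m_k>0$ in $O(m\log n)$ time. Each node stores a vertex of largest $\tau$, which is its only possible member of $M_k$. It also stores the first of its vertices to enter a stub. To maintain this, walk up the family from each new stub vertex until a marked node is reached, which takes $O(n)$ time in total.

Compute $T$, and process the levels downwards. Let $S$ be $S_{k+1}$ or $S_k$. By (S1), every vertex is within $2\beta r_k$ of $S$. So every isolated node of $G_k$ meets $S$, and no stub needs to start in it. In particular, levels with $m_k=0$ can be skipped.

Let $G_k$ have $n_k>0$ non-isolated nodes, and round its edge lengths up to multiples of $r_k/n_k$. Run Dijkstra's algorithm from the non-isolated nodes that meet $S$, up to distance $(2\beta+1)r_k$. With a bucket queue this takes $O(m_k)$ time. Let $e(x)$ be the distance found for the node of $x$, and let $y\in S$ be the vertex stored at the source from which it is reached. In an isolated node, take $e(x)=0$ and the vertex stored there. On a simple path, rounding adds at most $r_k$ and contraction removes at most $r_k$. Therefore
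\[
e(x)\le d(x,S)+r_k\qquad\text{and}\qquad d(x,S)\le d(x,y)\le e(x)+r_k.
\]
A search with $S=S_{k+1}$ lets us select the points $z\in M_k$ with $e(z)>8r_k$, which obeys the selection rule. Their stubs are read off $T$, in $O(n)$ time over all levels. A second search, with $S=S_k$, gives a valid choice $f_k(x)=y$ for all $x\notin S_k$ in each node. When all stubs are known, another upward sweep finds the node of $x$ in $G_k$ for the at most $nh$ required pairs $(x,k)$, in $O(m\log n+nh)$ time.

A stub is isometric to a set of points on a line. Its farthest-first traversal takes $O(\log n)$ time per vertex, using a priority queue of the gaps and binary search inside a gap. The parents are found by inserting the vertices, in order of non-increasing $\lev$, into one search tree per stub.
\end{proof}

After this, (C2) can be tested in constant time. Each closeness test opens or removes a pair, so the number of tests is at most twice the size of the output.

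For a graph without coordinates, compute the ranking by (A) and build the oracle of (B) with $s=\lceil1/\delta\rceil$. Take $\rho=d/(2s-1)$, which satisfies the growth condition with $(2s-1)^2\lambda$ in place of $\lambda$. Replace (C1) by the test that the oracle's estimate is at most $(2s-1)R$. This test accepts when $d(p,q)\le R$, and acceptance implies $\rho(p,q)\le R$. Nothing else about (C1) was used, so the second part of Theorem~\ref{thm:time} follows.

For a lanky graph take $\rho$ to be the Euclidean distance, which satisfies the growth condition with $O(\lambda)$ by \eqref{eq:edges}. The maximum degree is at most $\lambda$, so $m\le\lambda n$. The first part of Theorem~\ref{thm:time} now follows from the next lemma.

\subsection{Computing a Ranking}

\begin{lemma}\label{lem:rank}
A ranking of constant quality of a connected $\lambda$-lanky graph can be computed in expected time $O(\lambda n\log n)$.
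\end{lemma}

\begin{proof}
We cut $G$ into pieces of at most $b=\max\{200,\lceil\log^8n\rceil\}$ vertices. We then apply (A) only to the pieces and to a sparse graph on their boundaries. If $n\le b$, then $n$ is bounded and (A) applies directly.

\emph{Cutting.} We use random circles, as in the separator theorem of~\cite{LT}. Consider an induced subgraph on $\nu>b$ vertices. Pick a random vertex $v$, and let $R$ be the least radius for which the disk centered at $v$ contains at least $\nu/200$ of the vertices. Cut along a circle centered at $v$ whose radius is uniform in $[R,2R]$.

Let $R^*$ be the radius of a smallest disk that contains at least $\nu/200$ of the vertices. With probability at least $1/200$ the vertex $v$ is in that disk, and then $R\le2R^*$. In that case the inside of the circle is covered by $64$ disks of radius less than $R^*$, so it contains between $\nu/200$ and $\nu/2$ vertices. A cut edge has an endpoint within $2R$ of $v$, and an edge of length $t$ is cut with probability at most $\min\{1,t/R\}$. By \eqref{eq:edges}, for every choice of $v$ the expected number of cut edges is at most
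\[
\int_0^1\min\{\lambda\nu,\ O(\lambda/u^2)\}\,du=O(\lambda\sqrt\nu).
\]
So an expected constant number of trials, each taking $O(\lambda\nu)$ time, gives a balanced cut with $O(\lambda\sqrt\nu)$ edges.

Recurse until all parts have at most $b$ vertices. This takes expected time $O(\lambda n\log n)$. Part sizes decrease geometrically, so $O(\lambda n/\sqrt b)$ edges are cut in total. Let $Y$ be the set of their endpoints, and call the components left after deleting them \emph{pieces}. Every piece meets $Y$.

\emph{Ranking $Y$.} In each piece $P$ apply (B) to $Y\cap P$ with $s=16$. This takes expected time $O(b^{1/16}m\log b)=O(m\log n)$ in total. The resulting graphs and the cut edges form a graph $H$ on $Y$ with $d\le d_H\le31d$. Its expected number of edges is $O(\lambda nb^{1/16}/\sqrt b)=O(\lambda n/\log^3n)$. So (A) gives a ranking $\tau_H$ of $H$, of constant quality $\alpha$, in expected time $O(\lambda n)$. Put $\tau(y)=\tau_H(y)/31$ for $y\in Y$.

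\emph{Ranking the other vertices.} In each piece $P$ identify $Y\cap P$ to one vertex $y_P$, and let $d_P$ be the resulting metric. Compute a ranking $\tau_P$ of quality $\alpha$ by (A), and put
\[
\tau(v)=\min\{\tau_P(v),\ d_P(v,y_P)\}\qquad\text{for }v\in P\setminus Y.
\]
This takes expected time $O(m\log^3b)=O(m\log n)$ in total.

It remains to check that $\tau$ is a ranking. Fix $r$ and let $N=\{v:\tau(v)\ge r\}$. Two points of $N\cap Y$ are at distance at least $31r$ in $H$, hence at least $r$ in $G$. A path from a point $u\in N\cap(P\setminus Y)$ to another point $v\in N$ either meets $Y\cap P$ or stays in $P\setminus Y$. Its length is at least $d_P(u,y_P)\ge r$ in the first case and at least $d_P(u,v)\ge r$ in the second.

Finally, every $x\in P\setminus Y$ is within $d_P$-distance $\alpha r$ of a vertex $w$ with $\tau_P(w)\ge r$. This $w$ is in $N$ or is within $r$ of $y_P$. Stopping the corresponding path if it reaches $y_P$ shows that $d(x,N\cup Y)\le(\alpha+1)r$. Every vertex of $Y$ is within $31\alpha r$ of $N$. So $\tau$ has quality $32\alpha+1$.
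\end{proof}

\end{document}
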